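\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fr}{Fr\'echet }
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OVH}{\ensuremath{\mathsf{OVH}}}
\newcommand{\true}{\mathsf{T}}
\newcommand{\false}{\mathsf{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Walking the dog exactly: strongly subquadratic \Fr distance\\
for $c$-packed curves in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computing the \Fr distance of two curves with $n$ vertices takes essentially quadratic time, unless the Orthogonal Vectors Hypothesis fails. The standard way around this barrier is to assume that the curves are $c$-packed. Such curves have near-linear approximation schemes, but their runtime grows polynomially in $1/\eps$. For the exact Euclidean distance, no use of $c$-packedness has been known. In 2014 Bringmann asked what can be done in dimensions two, three and four.

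We give the first strongly subquadratic exact algorithms. For $c$-packed curves in the plane we compute the discrete \Fr distance in time $\tOh(c^{1/2}n^{3/2})$ and the continuous \Fr distance in time $\tOh(c^{1/3}n^{5/3})$. The algorithms are deterministic, and their runtime is polylogarithmic in the size of the integer coordinates.

We extend this result in two directions. We (1) compute the discrete distance in $\R^3$ in time $\tOh(c^{1/6}n^{11/6})$, and (2) show that in $\R^4$ it has a conditional quadratic lower bound even for $10$-packed curves. Thus, under the hypothesis, the discrete \Fr distance of $\Oh(n^\gamma)$-packed curves in $\R^d$, $d\ge2$, has a strongly subquadratic algorithm if and only if $d\le3$ and $\gamma<1$.
\end{abstract}

\section{Introduction}

A person runs along a curve $P$, a dog runs along a curve $Q$, and neither may turn back. The shortest leash that allows both to reach the end is the (continuous) \Fr distance of $P$ and $Q$. If they hop from vertex to vertex instead, we obtain the discrete \Fr distance. For polygonal curves with $n$ vertices, the former can be computed in time $\Oh(n^2\log n)$~\cite{AG95} and the latter in time $\Oh(n^2)$~\cite{EM94}. Later work has removed logarithmic factors~\cite{ABKS14,BBMM17,CH26}.

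Bringmann~\cite{Bri14} showed that a \emph{strongly subquadratic} algorithm, i.e., one with runtime $\Oh(n^{2-\beta})$ for a constant $\beta>0$, would contradict the hypothesis stated below. The same holds for approximations within any factor below~$3$~\cite{BOS19}. Larger factors are easier. The first strongly subquadratic constant-factor approximation~\cite{CHZ25} was followed by a $(3+\eps)$-approximation in time $\tOh(n^{5/3})$~\cite{HO26} and a constant-factor approximation in time $\Oh(n^{1+\eps})$~\cite{HWZ26}.

\paragraph{Hypothesis \OVH:}
\emph{For no $\beta>0$ is there an algorithm that, given two sets of $N$ vectors in $\{0,1\}^D$, decides in time $N^{2-\beta}D^{\Oh(1)}$ whether some vector of the first set is orthogonal to some vector of the second.}\footnote{The bounds of~\cite{Bri14} were stated for a variant of the Strong Exponential Time Hypothesis, with the remark that \OVH\ suffices. The recently announced refutation of the Exponential Time Hypothesis~\cite{OAI26} is not known to affect \OVH. Our algorithms need no hypothesis.}

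\paragraph{Realistic input curves}
The hard instances run through one small region again and again, which real trajectories rarely do. Driemel, Har-Peled and Wenk~\cite{DHW12} call a curve \emph{$c$-packed} if its length inside any ball of radius $r$ is at most $cr$. They gave a $(1+\eps)$-approximation for such curves with runtime $\Oh(cn/\eps+cn\log n)$. Bringmann and K\"unnemann~\cite{BK17} improved this to $\tOh(cn/\sqrt\eps)$, which is conditionally optimal for $d\ge5$ by~\cite{Bri14}. More recent work removes logarithmic factors~\cite{BDHR26} or requires only one curve to be $c$-packed~\cite{GMW24,CHHO25}.

All these bounds are polynomial in $1/\eps$, so they say nothing about the exact distance. Bringmann's second open question in~\cite{Bri14} asks whether this dependence can be avoided for $d\in\{2,3,4\}$, perhaps even by an exact algorithm with runtime $\tOh(cn)$. To our knowledge, the fastest exact algorithms for $c$-packed curves in the Euclidean plane have so far been those for arbitrary curves, even for constant $c$.

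\paragraph{Main result}
We show that packedness also helps for the exact distance. Throughout, vertices have integer coordinates of absolute value at most $U$, and $\tOh$ hides factors polylogarithmic in $n$ and $U$.

\begin{theorem}\label{thm:plane}
For two $c$-packed curves in the Euclidean plane with at most $n$ vertices each, the discrete \Fr distance can be computed exactly in time $\tOh(c^{1/2}n^{3/2})$, and the continuous \Fr distance in time $\tOh(c^{1/3}n^{5/3})$.
\end{theorem}

The algorithms are deterministic and correct on all inputs, and they need not know $c$. They do not reach the runtime $\tOh(cn)$ that Bringmann asked about. In the plane and in $\R^3$ that question remains open.

\paragraph{Extensions}
For the discrete distance we determine how far subquadratic time extends. It is still possible in three dimensions, for a more delicate geometric reason.

\begin{theorem}\label{thm:three}
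For two $c$-packed curves in $\R^3$ with at most $n$ vertices each, the discrete \Fr distance can be computed exactly in time $\tOh(c^{1/6}n^{11/6})$.
\end{theorem}

In four dimensions it is not, which we show by saving one coordinate in the five-dimensional construction of~\cite{Bri14}.

\begin{theorem}\label{thm:four}
Unless \OVH\ fails, the discrete \Fr distance of $10$-packed curves in $\R^4$ with $U=n^{\Oh(1)}$ has no strongly subquadratic algorithm.
\end{theorem}

Every curve is $\Oh(n)$-packed, so the planar lower bound of~\cite{Bri14} covers $c=\Theta(n)$. This completes the following classification.

\begin{corollary}
Assume \OVH, and fix $d\ge2$ and $0\le\gamma\le1$. The discrete \Fr distance of $\Oh(n^\gamma)$-packed curves in $\R^d$ with $U=n^{\Oh(1)}$ has a strongly subquadratic algorithm if and only if $d\le3$ and $\gamma<1$.
\end{corollary}

\paragraph{Outline of the main result}
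Fix a leash length $\delta$. Bringmann's reduction forces the two walkers to move in step by a simple pattern: $p$ is close to $q$ and $p'$ is close to $q'$, while $p$ is far from $q'$ and $p'$ is far from $q$. We call this pattern a \emph{switch}. We cut both curves into blocks of $\ell$ edges. If a pair of blocks has no switch, then the vertices of each block are linearly ordered by how permissive they are. Reachability can then be carried across this pair in time $\tOh(\ell)$ instead of $\ell^2$.

In the plane, a switch on $p,p'$ forces $Q$ to pass near one of the two points at distance $\delta$ from both. Here ``near'' is measured by the length of the block of $Q$ involved. A $c$-packed curve has only $\tOh(c)$ blocks near any given point, so most pairs of blocks have no switch. This leads to the exponent $5/3$. For the discrete distance we show that only $\Oh(\ell)$ of the $\ell^2$ intersection points of a block matter, which leads to $3/2$.

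In $\R^3$ the two points become a circle, and $Q$ can follow this circle for a long time. However, forming switches with two distant parts of $Q$ pins $p$ and $p'$ down again. In $\R^4$ there is enough room for every part of $P$ to form switches with every part of $Q$.

\paragraph{Remark: Related techniques}
Bringmann and K\"unnemann~\cite{BK17} approximate short, distant subcurves by separated curves on a line. For those they propagate reachability greedily in near-linear time. Their problem is essentially the switch-free case of our Lemma~\ref{lem:stable}, and we borrow their idea of moving to ever more permissive vertices. Blocks and the arrangement of the disks around their vertices also appear in~\cite{ABKS14,BBMM17}, with blocks of at most polylogarithmic size. Lower bounds for exact algorithms on a different class of realistic curves, namely paths in grids, are given in~\cite{CHUR26}.

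\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and describes the recursion common to our algorithms. Section~\ref{sec:stable} solves the combinatorial core problem. Section~\ref{sec:plane} proves Theorem~\ref{thm:plane}, first in the discrete and then in the continuous case. Section~\ref{sec:higher} proves Theorems~\ref{thm:three} and~\ref{thm:four}.

\section{Preliminaries}\label{sec:prelim}

We charge unit time for computing with and comparing algebraic numbers of constant degree in the input. Deleting repeated consecutive vertices changes neither distance, so we assume that all edges have length at least $1$. We also assume that each curve has an edge and that $c\ge1$.

The square of either distance is a rational number with numerator and denominator at most $U^{\Oh(1)}$. In the continuous case this follows from the list of critical values in~\cite{AG95}. Hence, $\Oh(\log U)$ steps of binary search and a continued fraction expansion determine it. From now on we fix $\delta>0$ and decide whether the distance is at most $\delta$. We write $D(p)$ for the closed ball of radius $\delta$ around $p$.

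\paragraph{Free space}
A pair of positions on $P$ and $Q$ is \emph{free} if the two points have distance at most $\delta$, and \emph{blocked} otherwise. We draw $P$ horizontally and $Q$ vertically.

In the discrete case the pairs of vertices form a matrix. A \emph{path} uses free entries and moves one step right, up, or diagonally up and right. In the continuous case the pairs form a rectangle, which the \emph{grid lines} through the vertices cut into \emph{cells}. A path is a curve of free pairs that is non-decreasing in both coordinates. The free part of each cell is convex~\cite{AG95}. So the reachable part of a cell side is described by its first point.

In both cases, the distance is at most $\delta$ if and only if some path joins the lower left corner to the upper right corner.

\paragraph{Blocks and boxes}
For every power of two $\ell\le n$ we cut each curve into \emph{$\ell$-blocks} of $\ell$ consecutive edges; the last one may be shorter. Consecutive blocks share a vertex. For a block $I$, let $o(I)$ be its first vertex. Let $\lambda(I)$ be the sum of its edge lengths, each rounded up to an integer. This is between the length of $I$ and twice that length.

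Set $\sigma:=c\log(2nU)$, and note that we may assume $\sigma=\tOh(n)$. Packedness enters only through the following lemma.

\begin{lemma}\label{lem:pack}
Let $K$ be a constant. For any point $z$ and any $\ell$, only $\Oh(\sigma)$ of the $\ell$-blocks $J$ of a $c$-packed curve satisfy $\|z-o(J)\|\le K\lambda(J)$.
\end{lemma}
\begin{proof}
Those with $2^k\le\lambda(J)<2^{k+1}$ have length at least $2^{k-1}$ and lie within distance $(K+1)2^{k+1}$ of $z$. So there are at most $4(K+1)c$ of them. There are $\Oh(\log(2nU))$ values of $k$.
\end{proof}

An \emph{$\ell$-box} is a pair $(I,J)$ of $\ell$-blocks of $P$ and $Q$, viewed as a part of the free space. To \emph{propagate} through a box means the following: given the reachable \emph{input} points on its left and bottom sides, find the points on its right and top sides that can be reached from them.

A box is \emph{far} if $\|o(I)-o(J)\|>\delta+\lambda(I)+\lambda(J)$. It then contains no free pair. A box is \emph{small} if it is not far and $\lambda(I),\lambda(J)\le\delta/100$. Each of our algorithms divides the small boxes into \emph{good} and \emph{bad} ones and then applies the next lemma.

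\begin{lemma}\label{lem:frame}
Let $L\le n$ be a power of two. Suppose that, after preprocessing in time $T$, we can classify any small $\ell$-box with $\ell\le L$ in time $\tOh(\ell)$, and propagate through it in time $\tOh(\ell)$ if it is good. If at most $B(\ell)$ of the $\ell$-boxes are bad, then the decision problem can be solved in time
\[
 \tOh\Big(T+\frac{n^2}{L}+\sigma n+\sum_{\ell\le L}\min\Big\{\ell B(\ell),\frac{n^2}{\ell}\Big\}\Big),
\]
where the sum is over powers of two.
\end{lemma}
\begin{proof}
We find the reachable points on the left and bottom sides of the whole free space directly. Then we propagate through the $L$-boxes row by row. Far boxes, good boxes and $1$-boxes are handled at once. Any other box is split into at most four boxes of half the size, which are handled recursively in row order.

Every visited $\ell$-box costs $\tOh(\ell)$, so it remains to count the boxes that are split. Consider a box that is neither far nor small, say with $\lambda(J)\ge\lambda(I)$. Then $\|o(I)-o(J)\|\le102\,\lambda(J)$. By Lemma~\ref{lem:pack} there are $\Oh(\sigma n/\ell)$ such $\ell$-boxes. All other split $\ell$-boxes are bad, and there are only $\Oh(n^2/\ell^2)$ $\ell$-boxes in total.
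\end{proof}

\section{Stable matrices}\label{sec:stable}

Consider a matrix of free and blocked entries with columns $1,\dots,a$ and rows $1,\dots,b$. The entry in column $i$ and row $j$ is denoted by $(i,j)$. Suppose that we are also given a linear order on the columns and one on the rows, which we call \emph{rankings}. Thus, every set of columns or of rows has a \emph{best} and a \emph{worst} element.

\begin{definition}
The matrix is \emph{stable} if every prefix and every suffix $S$ of the columns satisfies the following two conditions, and the same holds with rows and columns exchanged.
\begin{enumerate}\itemsep0em
\item[(i)] If some column of $S$ is free in a row, then so is the best column of $S$.
\item[(ii)] If some column of $S$ is blocked in a row, then so is the worst column of $S$.
\end{enumerate}
\end{definition}

A \emph{segment} is a maximal run of consecutive free entries in one row or one column.

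\begin{lemma}\label{lem:stable}
Suppose that the matrix is stable, and that the two segments through any given free entry can be found in polylogarithmic time. Then we can propagate through the matrix in time $\tOh(a+b)$.
\end{lemma}

The idea is to confine all paths to a network $\mathcal N$ of $\Oh(a+b)$ segments. For every free entry on the left or right side, $\mathcal N$ contains the horizontal segment through it. It also contains the vertical segment that crosses this horizontal segment in its best column. Symmetrically, for every free entry on the bottom or top side, $\mathcal N$ contains the vertical segment through it and the horizontal segment that crosses this one in its best row. An \emph{$\mathcal N$-path} moves right or up along segments of $\mathcal N$.

\begin{claim}\label{cl:net}
If a path leads from an entry $s$ on the left or bottom side to an entry $t$ on the right or top side, then so does an $\mathcal N$-path.
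\end{claim}
\begin{proof}
By symmetry assume $s=(1,j_0)$. Let $t=(x,y)$, and let $\pi$ be the given path. For a row $j$, let $e(j)$ be the largest $k\ge0$ such that the row is free in columns $1,\dots,k$. Let $i^*$ be the best column in $[1,x]$. We first observe:
\begin{equation}\label{eq:star}
 \text{if $\pi$ visits $(k,j)$, then some row $j'\in[j_0,j]$ has $e(j')\ge k$.}
\end{equation}
Indeed, on its way to $(k,j)$ the path visits the worst column of $[1,k]$, in some row $j'$. By (ii), this row is free in all of $[1,k]$.

\emph{Reaching column $i^*$.}
Scan the rows upwards from $j_0$. Let $j_0<j_1<\dots<j_m$ be the rows in which $e$ attains a new strict maximum, stopping at the first row with $e(j_m)\ge x$. By~\eqref{eq:star} this row exists and $j_m\le y$. For $r<m$ let $i_r$ be the best column in $[1,e(j_r)]$. These prefixes grow and are contained in $[1,x]$, so $i_0\le\dots\le i_{m-1}\le i^*$.

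The path $\pi$ visits every row $j\in[j_r,j_{r+1})$. By~\eqref{eq:star} it does so in a column at most $e(j_r)$. Hence, $(i_r,j)$ is free by (i). The entry $(i_r,j_{r+1})$ is free as well, since $e(j_{r+1})>e(j_r)$. Therefore
\[
 (1,j_0)\to(i_0,j_0)\to(i_0,j_1)\to(i_1,j_1)\to\dots\to(i_{m-1},j_m)\to(i^*,j_m)
\]
is an $\mathcal N$-path. It ends in the first row at or above $j_0$ that is free in all of $[1,x]$. Moreover, column $i^*$ is free in all rows of $[j_0,y]$, by (i) applied to the entries of $\pi$.

\emph{Case 1: $t$ is on the right side.}
Then $x=a$ and row $j_m$ is entirely free. We repeat the argument above with the matrix rotated by $180^\circ$. This yields an $\mathcal N$-path from $(i^*,j')$ to $t$, where $j'$ is the last entirely free row at or below $y$. We have $j_m\le j'$. The vertical segment through $(i^*,j_m)$ belongs to $\mathcal N$ and joins the two paths.

\emph{Case 2: $t$ is on the top side.}
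Then $y=b$. Let $j^*$ be the best row in $[j_0,b]$. By (i) for rows, it is free in all columns of $[1,x]$, so $j_m\le j^*$. We repeat the argument above with the direction of travel reversed and with rows and columns exchanged. This yields an $\mathcal N$-path from $(i',j^*)$ to $t$, where $i'$ is the last column at or before $x$ that is free in all rows of $[j_0,b]$. We have $i^*\le i'$.

The vertical segment through $(i^*,j_m)$ touches the top side, and the horizontal segment through $(i^*,j^*)$ touches the left side. So both belong to $\mathcal N$, and $(i^*,j_m)\to(i^*,j^*)\to(i',j^*)$ joins the two paths.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:stable}}
We compute the best element of every prefix and suffix, and build $\mathcal N$ with $\Oh(a+b)$ queries. Every $\mathcal N$-path is a path, so by Claim~\ref{cl:net} it suffices to compute reachability in $\mathcal N$.

We sweep the columns from left to right. The horizontal segments meeting the current column are kept in two search trees, one for those already reached and one for the others. Initially, the reached ones are those that contain an input on the left side. For each vertical segment in the current column, we look for its lowest entry that is an input on the bottom side or lies on a reached horizontal segment. If there is one, the vertical segment is reached from there upwards. We then move all unreached horizontal segments that cross this part to the first tree.

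Each segment is moved at most once, so the sweep takes time $\tOh(a+b)$. A free entry on the right side is reachable if and only if its horizontal segment is reached. A free entry on the top side is reachable if and only if its vertical segment is reached.\qed

\medskip
A \emph{threshold matrix} is given by numbers $u_i$ and $v_j$, with $(i,j)$ free if and only if $u_i\le v_j$. It is stable if we rank small $u_i$ and large $v_j$ best. Its segments can be found by binary search with range minimum and maximum queries. So Lemma~\ref{lem:stable} applies to it.

\section{Curves in the plane}\label{sec:plane}

Let $(I,J)$ be a small box. We use polar coordinates around $o:=o(I)$. For a vertex $p$ of $I$, the circle bounding $D(p)$ is the graph of the radius function
\[
 \rho_p(\theta)=\|p-o\|\cos(\theta-\theta_p)+\sqrt{\delta^2-\|p-o\|^2\sin^2(\theta-\theta_p)},
\]
where $\theta_p$ is the angle of $p$. As $\|p-o\|\le\delta/100$, this function is $\delta$-Lipschitz and has values in $[0.99\,\delta,1.01\,\delta]$.

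Let $\theta_0$ be the angle of $o(J)$, chosen arbitrarily if $o(J)=o$. We rank the vertices of $I$ by $\rho_p(\theta_0)$, with larger values being better and ties broken by index. The vertices of $J$ are ranked in the same way, with the two blocks exchanged.

For a set $S$ of vertices of $I$, a \emph{corner} of $S$ is a point that lies on two distinct circles of $S$ and on the boundary of $\bigcup_{p\in S}D(p)$ or of $\bigcap_{p\in S}D(p)$. Away from the corners, a single disk describes the union and a single disk describes the intersection.

\begin{lemma}\label{lem:corner}
Let $r$ and $r'$ be the best and the worst vertex of $S$. If no corner of $S$ is within distance $6\lambda(J)$ of $o(J)$, then
\[
 J\cap D(r')\ \subseteq\ J\cap D(p)\ \subseteq\ J\cap D(r)\qquad\text{for all }p\in S.
\]
\end{lemma}
\begin{proof}
Write $\lambda=\lambda(J)$. Suppose that a point $y$ of $J$, with angle $\theta_1$, lies in $D(p)\setminus D(r)$. Then
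\[
 \rho_r(\theta_1)<\|y-o\|\le\rho_p(\theta_1).
\]
Since $\|y-o\|\ge0.99\,\delta$ and $\|y-o(J)\|\le\lambda\le\delta/100$, the angles $\theta_0$ and $\theta_1$ differ by at most $2\lambda/\delta$.

At $\theta_0$ the function $\rho_r$ attains the upper envelope of $S$, and at $\theta_1$ it does not. Going from $\theta_0$ to $\theta_1$, let $\theta$ be the first angle at which a different circle of $S$ meets the circle of $r$. The meeting point $w$ is a corner. Both $\rho_r$ and the envelope are $\delta$-Lipschitz, and they agree at $\theta$. So $\|y-o\|$ differs from $\|w-o\|$ by at most $2\lambda$. Hence, $\|w-y\|\le2\lambda+1.01\,\delta\cdot2\lambda/\delta<5\lambda$, and $\|w-o(J)\|<6\lambda$. This is a contradiction.

For a point of $D(r')\setminus D(p)$ we argue in the same way with the lower envelope.
\end{proof}

In both algorithms below, we assign a set of \emph{critical points} to every block $I$ with $\lambda(I)\le\delta/100$. A small box $(I,J)$ is \emph{good} if the axis-parallel square of side $12\lambda(J)$ centered at $o(J)$ contains no critical point of $I$, and the same holds with $I$ and $J$ exchanged. With a range tree for each block, this test takes polylogarithmic time.

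By Lemma~\ref{lem:pack}, each critical point makes only $\Oh(\sigma)$ boxes bad. So if every $\ell$-block has at most $k$ critical points, then
\begin{equation}\label{eq:bad}
 B(\ell)=\Oh(\sigma k n/\ell).
\end{equation}

\subsection{Discrete case}

Stability involves only prefixes and suffixes, and these have few corners.

\begin{lemma}\label{lem:few}
For an $\ell$-block $I$ with $\lambda(I)\le\delta/100$, we can compute in time $\tOh(\ell^2)$ a set of $\Oh(\ell)$ points that contains all corners of all prefixes and suffixes of its vertex sequence.
\end{lemma}
\begin{proof}
By symmetry we only consider prefixes. We skip vertices whose location has occurred before. Assign each corner to the later of two vertices whose circles define it.

Consider the circle of a vertex $p$. The disk of each earlier vertex covers an arc of this circle, of angle at least $2\pi/3$ and less than $\pi$. A corner assigned to $p$ is an endpoint of one of these arcs. If it is on the boundary of the intersection of the disks, then it is an endpoint of the intersection of the closed arcs, which is a single arc. If it is on the boundary of the union, then it is an endpoint of a component of the union of the open arcs, and there are at most three components. This leaves at most eight candidates for $p$, which we find by sorting the arcs.
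\end{proof}

\paragraph{Proof of Theorem~\ref{thm:plane}, discrete case}
We take the points of Lemma~\ref{lem:few} as critical points, and let $L=\Theta(\sqrt n)$. Computing them for all $\ell\le L$ takes time $\tOh(nL)$. By Lemma~\ref{lem:corner}, the matrix of every good box is stable, and its rankings are found by sorting.

To find segments, we store for every block its farthest-point Voronoi diagram with a point location structure~\cite{BCKO08}. This takes total time $\tOh(n)$. It lets us test in time $\Oh(\log n)$ whether all vertices of a block are within distance $\delta$ of a query point. The ends of a segment are found with $\Oh(\log n)$ such tests. Thus, Lemma~\ref{lem:stable} propagates through a good $\ell$-box in time $\tOh(\ell)$.

By~\eqref{eq:bad} we have $B(\ell)=\Oh(\sigma n)$. Since $\min\{\sigma n\ell,n^2/\ell\}\le\sigma^{1/2}n^{3/2}$, Lemma~\ref{lem:frame} gives the runtime $\tOh(c^{1/2}n^{3/2})$.\qed

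\subsection{Continuous case}

A continuous path may use points inside the edges, but it must respect their order. To handle this we ask more of a good box. The critical points of an $\ell$-block are now all $\Oh(\ell^2)$ intersection points of two distinct circles around its vertices.

Let $(I,J)$ be a good box. We apply Lemma~\ref{lem:corner} to all two-element sets of vertices and obtain the following property:
\begin{equation}\label{eq:nested}
 \text{if $p$ is a better vertex of $I$ than $p'$, then } J\cap D(p')\subseteq J\cap D(p).
\end{equation}
The same holds with $I$ and $J$ exchanged. In particular, the free intervals that the vertices of one block cut out of an edge of the other block are nested. On each edge we choose a \emph{hub}, which is a point in all non-empty such intervals, or any point if all are empty. Binary search in the ranking finds the smallest non-empty interval, and thus a hub.

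We first replace the free space by a threshold structure that agrees with it on the grid lines.

\begin{lemma}\label{lem:uv}
There are functions $u$ on $I$ and $v$ on $J$, which can be evaluated in time $\Oh(\log\ell)$ after preprocessing in time $\tOh(\ell)$, such that:
\begin{enumerate}\itemsep0em
\item[(i)] A pair $(x,y)$ on a grid line is free if and only if $u(x)\le v(y)$.
\item[(ii)] If $x$ lies between $x_1$ and $x_2$ on an edge of $I$, then $u(x)\le\max\{u(x_1),u(x_2)\}$. If $y$ lies between $y_1$ and $y_2$ on an edge of $J$, then $v(y)\ge\min\{v(y_1),v(y_2)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:nested} we can merge the two rankings. This assigns distinct integers to the vertices such that better vertices have smaller $u$ on $I$ and larger $v$ on $J$, and a pair of vertices $(p,q)$ is free if and only if $u(p)<v(q)$. For positions $x$ and $y$ that are not vertices, we set
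\begin{align*}
 u(x)&:=\max\{v(q)\mid q\text{ is a vertex of }J,\ (x,q)\text{ is blocked}\}+\tfrac12,\\
 v(y)&:=\min\{u(p)\mid p\text{ is a vertex of }I,\ (p,y)\text{ is blocked}\}-\tfrac12,
\end{align*}
where $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. By~\eqref{eq:nested}, the vertices blocked for a given position are the worst ones. This proves (i), and it allows evaluation by binary search.

For (ii), let $x$ be strictly between $x_1$ and $x_2$, and let $q$ attain the maximum defining $u(x)$. (If there is no such $q$, there is nothing to show.) As $D(q)$ is convex, $q$ is also blocked for $x_1$ or $x_2$, say for $x_1$. Then $u(x_1)>v(q)$ by (i). All finite values are multiples of $\frac12$, so $u(x_1)\ge u(x)$. The argument for $v$ is symmetric.
\end{proof}

Let $X$ and $Y$ be finite sets of positions on $I$ and $J$ that contain all vertices and hubs. Let $M$ be the threshold matrix that $u$ and $v$ define on $X\times Y$, with columns and rows in their order along the curves.

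\begin{lemma}\label{lem:snap}
Let $s,t\in X\times Y$ lie on grid lines. There is a path from $s$ to $t$ in the continuous free space if and only if there is one in $M$.
\end{lemma}
\begin{proof}
Consider a path in $M$. Its entries on grid lines are free pairs by Lemma~\ref{lem:uv}(i). Any two consecutive ones lie in a common cell. By convexity, joining them by straight lines gives a continuous path.

Conversely, consider a continuous path from $s=(x_s,y_s)$ to $t=(x_t,y_t)$. Define a map $\psi$ on $[y_s,y_t]$ that fixes the vertices. It sends a position inside an edge $f$ to the point of $f\cap[y_s,y_t]$ closest to the hub of $f$. This map is non-decreasing and has values in $Y$. If $p$ is a vertex and $(p,y)$ is free, then so is $(p,\psi(y))$, since $\psi(y)$ lies between $y$ and the hub. Define $\varphi$ on $[x_s,x_t]$ in the same way.

We apply $(\varphi,\psi)$ to all points of the path that lie on grid lines, and add $s$ at the beginning and $t$ at the end. The result is a finite non-decreasing sequence of free entries of $M$, in which consecutive entries lie in a common cell.

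It remains to join two consecutive entries $(x,y)$ and $(x',y')$ in $M$. If $u(x')\le u(x)$, then $(x',y)$ is free in $M$. By Lemma~\ref{lem:uv}(ii), so are all entries on the route $(x,y)\to(x',y)\to(x',y')$. Otherwise $u(x)<u(x')\le v(y')$, and the route through $(x,y')$ works for the same reason.
\end{proof}

\begin{lemma}\label{lem:cont}
We can propagate through a good $\ell$-box in time $\tOh(\ell)$.
\end{lemma}
\begin{proof}
The input is described by at most one first point on each edge of the left and bottom sides. Suppose that we also choose one test point on each edge of the right and top sides. Let $X$ and $Y$ consist of the vertices, the hubs, and the coordinates of these points. By Lemmas~\ref{lem:snap} and~\ref{lem:stable}, we can decide for all test points at once whether they are reachable, in time $\tOh(\ell)$.

Now consider an edge $f$ of the right side whose free interval is non-empty. We need its first reachable point. Within a single cell, the first reachable point of the right side is either the start of its free interval, or has the same height as the first reachable point of the left side. By induction along the row of cells, the point we want is therefore at the height of the first input on $f$, or at the start of the free interval of some vertex of $I$ on $f$.

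We test the first candidate separately. The other candidates are sorted by the ranking of $I$, because the intervals are nested. None of them is above the hub, which is free on the right side. So such a candidate is reachable if and only if it is not below the first reachable point, and we can use binary search. The top side is symmetric. Running the searches for all edges simultaneously takes $\Oh(\log\ell)$ rounds.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:plane}, continuous case}
Let $L=\Theta(n^{1/3})$. The critical points and their range trees are computed in time $\tOh(nL)$. By~\eqref{eq:bad} we have $B(\ell)=\Oh(\sigma n\ell)$. Since $\min\{\sigma n\ell^2,n^2/\ell\}\le\sigma^{1/3}n^{5/3}$, Lemmas~\ref{lem:frame} and~\ref{lem:cont} give the runtime $\tOh(c^{1/3}n^{5/3})$.\qed

\section{Higher dimensions}\label{sec:higher}

\subsection{Three dimensions}

We scale the curves so that $\delta=1$, and write $f(p,q):=\|p-q\|^2-1$. A \emph{switch} is a tuple $(p,p';q,q')$ of vertices with
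\[
 f(p,q)\le0,\qquad f(p',q')\le0,\qquad f(p,q')>0,\qquad f(p',q)>0.
\]
Its \emph{weight} is the sum of the absolute values of these four numbers,
\[
 \mu=f(p,q')+f(p',q)-f(p,q)-f(p',q')=2\langle p'-p,\,q'-q\rangle>0.
\]
In this section, a small box is \emph{good} if it contains no switch. The sets of free rows of its columns are then nested, so its matrix is a threshold matrix.

To count the bad boxes, we show that a switch and one further point locate $p$ up to an error proportional to $\|p'-p\|$. This would be routine if the three unit spheres involved met at a large angle. The point of the lemma is that it also holds when they are almost tangent.

\begin{lemma}\label{lem:triple}
Let $q,q',r\in\R^3$ satisfy $0<40\|q'-q\|\le\|r-q\|\le\frac1{10}$. There is a set $Z(q,q',r)$ of at most two points with the following property. If $(p,p';q,q')$ is a switch of weight $\mu$ with $\|p'-p\|\le\frac1{100}$ and $|f(p,r)|,|f(p',r)|\le\mu$, then $p$ is within distance $\Oh(\|p'-p\|)$ of $Z(q,q',r)$.
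\end{lemma}
\begin{proof}
Let $a=p'-p$, $b=q'-q$, $g=r-q$ and $\alpha=\|a\|$. Choose an orthonormal basis with $e_1=b/\|b\|$ and $g=\kappa b+he_2$, where $h\ge0$. We have $\langle a,b\rangle=\mu/2$. Also, $2\langle a,g\rangle$ is a signed sum of four values of $f$, each of absolute value at most $\mu$. Hence,
\begin{equation}\label{eq:a2}
 h|a_2|=|\langle a,g\rangle-\kappa\mu/2|\ge(|\kappa|/2-2)\,\mu .
\end{equation}
If $h=0$ then $|\kappa|\ge40$, which contradicts~\eqref{eq:a2}. So no such switch exists for collinear $q,q',r$, and we may assume that they form a triangle.

Put the origin at its circumcenter, and let $R$ be its circumradius. Write $q=(q_1,q_2,0)$, where $q_1=-\|b\|/2$, and $p=(x_1,x_2,z)$. We set
\[
 z_0:=\sqrt{\max\{0,1-R^2\}},\qquad Z(q,q',r):=\{(0,0,z_0),(0,0,-z_0)\}.
\]

\emph{Distance from the axis.}
For $w\in\{q',r\}$ we have $f(p,q)-f(p,w)=2\langle p,w-q\rangle$. So $|\langle p,b\rangle|\le\mu/2$ and $|\langle p,g\rangle|\le\mu$. This gives
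\[
 |x_1|\le\frac{\mu}{2\|b\|}\le\alpha,\qquad h|x_2|\le(1+|\kappa|/2)\,\mu .
\]
If $|\kappa|\ge8$, then~\eqref{eq:a2} yields $|x_2|\le3|a_2|$. Otherwise $h\ge\|g\|-8\|b\|\ge32\|b\|$, and $|x_2|\le5\mu/h\le\alpha$. In both cases $\|(x_1,x_2)\|\le4\alpha$. Since $\|p-q\|\le1$, it also follows that $R\le2$.

\emph{Position along the axis.}
We expand $f(p,q)=x_1^2+x_2^2+z^2+R^2-1-2x_1q_1-2x_2q_2$. Using $|2x_1q_1|\le\mu/2$, we obtain
\begin{equation}\label{eq:axis}
 |z^2-z_0^2|\le|z^2+R^2-1|=\Oh(\alpha^2+\mu+|x_2|).
\end{equation}
Let $\tau:=\alpha^2+\alpha|z|$. We claim that $\mu+|x_2|=\Oh(\tau)$. If $|z|\ge\frac12$ this is clear, since $\mu\le\alpha$ and $|x_2|\le3\alpha$.

Let $|z|<\frac12$. We have $\|p-q\|^2\ge1-\mu\ge0.99$, while $|x_1|$, $|x_2|$ and $|q_1|$ are at most $0.03$. Hence, $R\ge|q_2|\ge\frac12$. The formula $R=\|g\|\,\|r-q'\|/(2h)$ for the circumradius gives $h\le2\|g\|^2\le\|g\|/5$. So $|\kappa|\,\|b\|\ge\frac45\|g\|$, and $|\kappa|\ge32$. Thus $|x_2|\le3|a_2|$, and~\eqref{eq:a2} with $h\le1$ gives $\mu\le|a_2|/14$. Finally, consider
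\[
 f(p',q)-f(p,q)=\alpha^2+2\langle a,p\rangle-2a_1q_1-2a_2q_2 .
\]
The left side is at most $\mu$ in absolute value. Moreover, $|2a_1q_1|=\mu/2$ and $|\langle a,p\rangle|\le4\tau$. Therefore,
\[
 |a_2|\le2|a_2q_2|\le\tfrac32\mu+\Oh(\tau)\le\tfrac12|a_2|+\Oh(\tau).
\]
So $|a_2|=\Oh(\tau)$, which proves the claim.

Now~\eqref{eq:axis} reads $|z^2-z_0^2|=\Oh(\alpha^2+\alpha|z|)$. If $|z|\ge\alpha$, we divide by $|z|+z_0$. Otherwise we use $(|z|-z_0)^2\le|z^2-z_0^2|$. In both cases $\big||z|-z_0\big|=\Oh(\alpha)$.
\end{proof}

The lemma allows a double counting argument in the style of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54}.

\begin{lemma}\label{lem:count}
The number of bad $\ell$-boxes is $B=\Oh(\sigma n\ell+\sigma^{1/2}n^{3/2}\ell)$.
\end{lemma}
\begin{proof}
For a block $I$ of $P$, let $m_I$ be the number of bad boxes $(I,J)$. In each of them we fix a switch $(p,p';q,q')$. The \emph{class} of $J$ consists of the pair $(p,p')$ and of the cube containing $o(J)$ in a fixed grid of side length $\frac1{50}$. As the box is small, $\|o(I)-o(J)\|\le1.02$. So for each $I$ there are $\Oh(\ell^2)$ classes. The number of pairs $\{J,J'\}$ in the same class is therefore at least $\Omega(m_I^2/\ell^2)-m_I$.

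Call $\{J,J'\}$ \emph{separated} if $\|o(J)-o(J')\|\ge42\max\{\lambda(J),\lambda(J')\}$. Charging each pair to its shorter block, Lemma~\ref{lem:pack} shows that only $\Oh(\sigma m_I)$ pairs are not separated.

Consider a separated pair in one class, with switches $(p,p';q,q')$ and $(p,p';r,r')$. Say the first has weight $\mu$ and the second has weight at most $\mu$. Then $|f(p,r)|,|f(p',r)|\le\mu$. Separation gives $\|r-q\|\ge40\|q'-q\|$, and the common cube gives $\|r-q\|\le\frac1{10}$. By Lemma~\ref{lem:triple}, $o(I)$ is within distance $\Oh(\lambda(I))$ of $Z(q,q',r)$.

The pair $\{J,J'\}$ determines only $\Oh(\ell^3)$ such points. By Lemma~\ref{lem:pack} it is thus counted for $\Oh(\sigma\ell^3)$ blocks $I$. Summing over all $I$, we obtain
\[
 \sum_I\frac{m_I^2}{\ell^2}=\Oh\Big(\sigma B+\sigma\ell^3\cdot\frac{n^2}{\ell^2}\Big).
\]
There are $\Oh(n/\ell)$ blocks $I$, so by Cauchy--Schwarz the left side is $\Omega(B^2/(n\ell))$. Solving for $B$ proves the lemma.
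\end{proof}

\paragraph{Proof of Theorem~\ref{thm:three}}
Let $L=\Theta(n^{1/6})$. We recognize good boxes from the number of free entries in each row and column.

Under the standard lifting, the spheres around the vertices of an $\ell$-block become $\Oh(\ell)$ hyperplanes in $\R^4$. Their arrangement can be preprocessed in time $\Oh(\ell^4)$ for point location in time $\Oh(\log\ell)$~\cite{Cha93}. In time $\Oh(\ell^5)$ we label each face with the number of balls that contain it. For all blocks with $\ell\le L$ this takes time $\Oh(nL^4)=\Oh(n^{5/3})$. Afterwards we can count the free entries in all rows and columns of an $\ell$-box in time $\tOh(\ell)$.

We then apply the equality case of the Gale--Ryser inequalities~\cite{Rys57}. Sort the columns by decreasing count, and let $v_j$ be the count of row $j$. The first $k$ columns contain at most $\sum_j\min\{k,v_j\}$ free entries. Equality holds for all $k$ if and only if every row $j$ is free exactly in the first $v_j$ columns. This is the case if and only if the box has no switch. The test takes time $\tOh(\ell)$. If it succeeds, it represents the box as a threshold matrix, and Lemma~\ref{lem:stable} applies.

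Since $\sigma=\tOh(n)$, Lemma~\ref{lem:count} gives $B(\ell)=\tOh(\sigma^{1/2}n^{3/2}\ell)$. As $\min\{\sigma^{1/2}n^{3/2}\ell^2,n^2/\ell\}\le\sigma^{1/6}n^{11/6}$, Lemma~\ref{lem:frame} gives the runtime $\tOh(c^{1/6}n^{11/6})$.\qed

\subsection{Four dimensions}

We use the reduction of~\cite[Section~3.1]{Bri14}, started from Orthogonal Vectors as explained in the introduction of that paper. It turns an instance with $N$ vectors of dimension $D$ into two sequences of at most $n=\Oh(ND)$ symbols. The symbols are listed in the table below, where $i\in\{0,1\}$. The following pairs are declared free:
\begin{itemize}\itemsep0em
\item $s_2$ and $t_2$ with every symbol of the first sequence;
\item $s_1$ with every symbol of the second sequence except $t_2^*$, and $t_1$ with every one except $s_2^*$;
\item $r_1$ with $r_2$, and $c^i_{1,x}$ with $c^i_{2,y}$ unless $x=y=\false$.
\end{itemize}
The resulting matrix has a path from its first to its last entry if and only if there is an orthogonal pair~\cite[Lemmas~3.3--3.5]{Bri14}.

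\paragraph{Proof of Theorem~\ref{thm:four}}
We label each symbol by a pair of integers:
\[
\begin{array}{ccccc}
 s_1&t_1&r_1&c^i_{1,\true}&c^i_{1,\false}\\\hline
 (-1,-10)&(1,-10)&(-2,0)&(2i,0)&(2i,1)
\end{array}
\]
\[
\begin{array}{cccccc}
 s_2,\,t_2&s_2^*&t_2^*&r_2&c^i_{2,\true}&c^i_{2,\false}\\\hline
 (0,-10)&(-1,10)&(1,10)&(-2,0)&(2i,-1)&(2i,0)
\end{array}
\]
By inspection, symbols of the first and second sequence with labels $(x,u)$ and $(y,v)$ form a free pair if and only if $(x-y)^2+u+v\le0$.

Let $(x_k,u_k)$ and $(y_j,v_j)$ be the labels along the two sequences. With $H:=2n^2+20$, we define
\[
 p_k:=\Big(k,\,0,\,x_k,\,H+\frac{u_k-k^2}{2H}\Big),\qquad
 q_j:=\Big(0,\,j,\,y_j,\,-\frac{v_j-j^2}{2H}\Big).
\]
Each curve advances along its own axis, and the last coordinate cancels the effect of this advance on the distances. Indeed,
\[
 \|p_k-q_j\|^2=H^2+(x_k-y_j)^2+u_k+v_j+\frac{(u_k+v_j-k^2-j^2)^2}{4H^2},
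\]
and the last term lies in $[0,\frac14]$. So for $\delta^2=H^2+\frac12$ the free pairs are exactly the declared ones.

Every edge has length at most $5$ and advances by $1$ along the axis of its curve. Hence, both curves are $10$-packed. Multiplying by $2H$ makes all coordinates integers of size $\Oh(n^4)$. An algorithm with runtime $\Oh(n^{2-\beta})$ would thus solve Orthogonal Vectors in time $\Oh((ND)^{2-\beta})$, contradicting \OVH.\qed

\section{Conclusion}

Packedness makes the exact \Fr distance polynomially easier in the plane, and in the discrete case also in $\R^3$, because it makes the pattern behind the known lower bounds rare. For the discrete distance, and under \OVH, these are the only dimensions $d\ge2$ in which such a gain is possible. The precise exponents are not settled, and we point out three questions.

\begin{enumerate}
\item Is there an exact algorithm with runtime $\tOh(cn)$ in the plane? Our method writes down the boundary of every box that it visits, so it cannot go below $n^{3/2}$.
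\item Does the continuous distance have an $\tOh(c^{1/2}n^{3/2})$ algorithm in the plane, and a strongly subquadratic one in $\R^3$?
\item Can the factors $\log U$ be removed, so that the bounds hold for arbitrary real coordinates?
\end{enumerate}

\end{document}
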